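\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\add}{\mathrm{Add}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\ER}{\mathsf{ER}}
\newcommand{\restrict}{\upharpoonright}

\begin{document}

\title{Friedman's property with large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Relative to a Mahlo cardinal, it is consistent that the continuum is arbitrarily large and every stationary subset of $\omega_2 \cap \cof(\omega)$ contains a closed set of order type $\omega_1$. In fact $2^\omega$, $2^{\omega_1}$ and $2^{\omega_2}$ can take any values allowed by K\"onig's theorem. From a supercompact cardinal we obtain the same conclusion at all regular cardinals above $\omega_1$, together with exact simultaneous reflection of any finite number of stationary sets. For infinitely many sets this is impossible.
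\end{abstract}

\maketitle

A regular cardinal $\theta \ge \omega_2$ has \emph{Friedman's property}, written $\FP(\theta)$, if every stationary set $S \subseteq \theta \cap \cof(\omega)$ contains a \emph{closed copy of $\omega_1$}, that is, a set $c$ of order type $\omega_1$ which is closed in its supremum. This property, which goes back to \cite{friedman}, is a strong form of stationary reflection: the set $S$ is not merely stationary in $\sup(c)$, but contains a club there. Harrington and Shelah \cite{HS} showed that stationary reflection at $\omega_2$ has the consistency strength of a Mahlo cardinal. Shelah \cite[Chapter XI, Theorem 7.1]{shelah} obtained $\FP(\omega_2)$ from the same hypothesis, and Jakob \cite{jakob} later gave another proof. Martin's Maximum implies $\FP(\theta)$ for all regular $\theta \ge \omega_2$ \cite{FMS}.

Ordinary stationary reflection does not bound the continuum. Gilton and Krueger \cite{GK} used a Mahlo cardinal to combine reflection at $\omega_2$ with $2^\omega = \omega_3$. Neeman then proved that reflection at $\omega_2$ survives the addition of any number of Cohen reals \cite[Theorem 3.1]{eightfold}, and Honzik and Stejskalov\'a \cite{HSt} extended this to all c.c.c.\ forcings. Further combinations of reflection principles with a large continuum appear in \cite{GLS}.

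There is no such preservation theorem for Friedman's property. If $g : \omega_2 \to 2$ is added with finite conditions, then $\{ \alpha \in \omega_2 \cap \cof(\omega) : g(\alpha) = 0 \}$ is stationary and has no infinite subset in the ground model, whereas by the c.c.c.\ every closed copy of $\omega_1$ contains one from the ground model. Moreover, a slight strengthening of the property does bound the continuum. For $1 \le n \le \omega$, let $\ER_n(\theta)$ assert that for any stationary sets $S_i \subseteq \theta \cap \cof(\omega)$, $i < n$, there is a closed copy $c \subseteq \bigcup_{i<n} S_i$ of $\omega_1$ such that each $S_i \cap c$ is stationary in $\sup(c)$. This is \emph{exact reflection} in the sense of Fuchs \cite{fuchs}, and $\ER_1(\theta)$ is $\FP(\theta)$. By an argument from \cite{FMS}, $\ER_\omega(\omega_2)$ implies $2^\omega \le \omega_2$. Indeed, if $S_k$, $k < \omega$, are disjoint and stationary, then a nonempty set $x \subseteq \omega$ can be read off from any exact reflection point of $\{ S_k : k \in x \}$. All previous models of $\FP(\omega_2)$ known to us satisfy $2^{\omega_1} = \omega_2$.

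We show that Friedman's property puts no restriction on the first three values of the continuum function.

\begin{thmA}
Assume \textsf{GCH} and let $\kappa$ be Mahlo. Let $\mu \le \nu \le \lambda$ be cardinals such that $\mu = \omega_1$ or $\mu \ge \kappa$, and such that $\cf(\mu) > \omega$, $\cf(\nu) \ge \kappa$ and $\cf(\lambda) > \kappa$. Then there is a generic extension, preserving $\omega_1$ and all cardinals greater than or equal to $\kappa$, in which $\kappa = \omega_2$,
$$
2^\omega = \mu, \qquad 2^{\omega_1} = \nu, \qquad 2^{\omega_2} = \lambda,
$$
and every stationary subset of $\omega_2 \cap \cof(\omega)$ contains a closed copy of $\omega_1$.
\end{thmA}

\begin{thmB}
If in Theorem A the cardinal $\kappa$ is supercompact, then the extension can be chosen to satisfy $\ER_n(\theta)$ for all $1 \le n < \omega$ and all regular $\theta \ge \omega_2$.
\end{thmB}

The case $\mu = \nu = \lambda = \kappa^+$ of Theorem A already strengthens the main theorem of \cite{GK}. The Mahlo cardinal is necessary by \cite{HS}, and the restrictions on the cofinalities are necessary by K\"onig's theorem. Theorem B locates the point at which exact reflection begins to bound the continuum, since it is false for $n = \omega$. Its conclusion cannot be obtained from a Mahlo cardinal, because $\ER_2(\omega_2)$ implies that $\omega_2$ is weakly compact in $L$ \cite{magidor}. We make no claim that supercompactness is needed.

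\bigskip

The proofs rely on standard facts about Easton support iterations and elementary embeddings and, for Theorem B, on Laver's results from \cite{laver}. The terms \emph{$\kappa$-closed} and \emph{$\kappa$-distributive} refer to sequences of length less than $\kappa$.

Section 1 describes a forcing with countable conditions which collapses an inaccessible cardinal, adds many reals, and adds closed copies of $\omega_1$ along which prescribed conditions belong to the generic filter. Section 2 shows that it preserves $\omega_1$. The main tool there is a refinement of the mutual stationarity theorem of Foreman and Magidor \cite{FM}. In Section 3 we use large cardinals to choose the parameters of the forcing, and prove the two theorems.

\section{Templates and Promises}

Suppose that for stationarily many $\alpha$, some condition $p_\alpha$ forces $\alpha$ into a set $\dot S$. To get a closed copy of $\omega_1$ inside $\dot S$, we want a single condition which promises that $p_\alpha$ is in the generic filter for all $\alpha$ in such a copy. There will be more than $\omega_2$ promises, and they must not contradict one another. We ensure this by naming the coordinates of the forcing by elements of ${}^\kappa 2$, and requiring each promise to follow a pattern which depends only on initial segments of these names. This use of initial segments is in the spirit of Engelking and Kar{\l}owicz \cite{EK}.

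\begin{definition}\label{array}
Let $\delta$ be inaccessible and $\theta \ge \delta$ regular. A \emph{$(\delta,\theta)$-array} is a sequence $\vec f = \langle f_\alpha : \alpha \in S \rangle$ such that $S \subseteq \theta \cap \cof(\omega)$, each $f_\alpha$ is a countable partial function from ${}^\delta 2$ to $\delta$, and for each $b \in {}^\delta 2$ the values $f_\alpha(b)$ are bounded in $\delta$.

A set $B \subseteq S$ is \emph{large} (for $\vec f$) if for every $Y$ of size less than $\delta$, the set
$$
\{ \alpha \in B : \dom(f_\alpha) \cap Y = \emptyset \}
$$
is stationary in $\theta$. The array is \emph{stationary} if $S$ is stationary, and \emph{free} if $S$ is large.
\end{definition}

If $B$ is large and $|Y| < \delta$, then the displayed set is itself large. Also, if a union of fewer than $\delta$ sets is large, then so is one of them. Both facts follow by taking unions of witnesses $Y$.

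\begin{lemma}\label{root}
Let $\langle f_\alpha : \alpha \in S \rangle$ be a stationary $(\delta,\theta)$-array. Then there are $S' \subseteq S$ and a function $r$ such that $r \subseteq f_\alpha$ for all $\alpha \in S'$, and $\langle f_\alpha \setminus r : \alpha \in S' \rangle$ is free.
\end{lemma}

\begin{proof}
There is a set $R$ of size less than $\delta$ such that, whenever $|Y| < \delta$ and $Y \cap R = \emptyset$, stationarily many $\alpha \in S$ satisfy $\dom(f_\alpha) \cap Y = \emptyset$. Otherwise we could recursively choose pairwise disjoint sets $Y_\xi$ of size less than $\delta$ and clubs $C_\xi$, for $\xi < \omega_1$, such that $\dom(f_\alpha)$ meets $Y_\xi$ for all $\alpha \in S \cap C_\xi$. For $\alpha \in S \cap \bigcap_\xi C_\xi$ this contradicts the countability of $f_\alpha$.

There are fewer than $\delta$ functions $r$ of the form $f_\alpha \restrict R$. For each one let $S_r := \{ \alpha \in S : f_\alpha \restrict R = r \}$. If $\langle f_\alpha \setminus r : \alpha \in S_r \rangle$ is not free, then this is witnessed by a set $Y_r$, which we can take disjoint from $R$. Were this so for every $r$, the union of the sets $Y_r$ would contradict the choice of $R$.
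\end{proof}

\begin{definition}
Let $\kappa$ be inaccessible. A \emph{template} is a sequence $\langle \vec f^{\,\delta} : \delta \in T \rangle$, where $T$ is a nonempty set of inaccessible cardinals below $\kappa$, each $\vec f^{\,\delta} = \langle f^\delta_\alpha : \alpha \in S_\delta \rangle$ is a free $(\delta,\theta_\delta)$-array with $\theta_\delta < \kappa$, and $\theta_\delta < \delta'$ whenever $\delta < \delta'$ are in $T$. We write $D^\delta_\alpha$ for $\dom(f^\delta_\alpha)$.
\end{definition}

Until the end of Section 2, fix an inaccessible $\kappa$, a template, and infinite cardinals $\mu \le \nu \le 2^\kappa$ such that $\mu^\omega = \mu$, $\nu^{<\kappa} = \nu$, and either $\mu = \omega_1$ or $\mu \ge \kappa$. Fix pairwise disjoint sets $I_i \subseteq {}^\kappa 2$ of size $\nu$, for $i < \kappa$. Members of $I_i$ are called \emph{coordinates of rank $i$}. Let $I := \bigcup_{i<\kappa} I_i$ and $I_{<i} := \bigcup_{k<i} I_k$.

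By recursion on rank, we will attach to each coordinate $x$ an ordered set of \emph{stems} and a set $J_x$ of coordinates of smaller rank, both of size less than $\kappa$. Once this has been done for $x$, let $\Sigma_x$ be the set of pairs $(v,Z)$ where $v$ is a stem at $x$ and $Z \subseteq J_x$ is countable, and fix an injection $h_x : \Sigma_x \to \kappa$. Note that $h_x$ has bounded range.

A \emph{condition} is a function $p$ whose domain is a countable set of coordinates, such that $p(x) = (v_p(x),Z_p(x)) \in \Sigma_x$ for all $x \in \dom(p)$. Its \emph{code} is the function $p^\# : x \mapsto h_x(p(x))$. A \emph{promise of level $\delta \in T$} is a sequence of conditions $\langle p_\alpha : \alpha \in S_\delta \rangle$ such that
$$
y \restrict \delta \in D^\delta_\alpha \quad \text{and} \quad f^\delta_\alpha(y \restrict \delta) = p_\alpha^\#(y)
$$
for all $\alpha \in S_\delta$ and $y \in \dom(p_\alpha)$. The recursion is as follows.

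\begin{definition}\label{coords}
\begin{enumerate}
\item Divide $I_0$ into $\mu$ many \emph{Silver coordinates} and, for each $2 \le \gamma < \kappa$, $\nu$ many \emph{$\gamma$-collapsing coordinates}. A stem at a Silver coordinate is a partial function from $\omega$ to $2$ with coinfinite domain. A stem at a $\gamma$-collapsing coordinate is a function from a countable ordinal to $\gamma$. These stems are extended by enlarging the function. Let $J_x := \emptyset$ for $x \in I_0$.
\item Let $0 < i < \kappa$. There is at least one promise, and there are at most $\nu^{<\kappa} = \nu$ promises, whose conditions have domains contained in $I_{<i}$. Assign to each $x \in I_i$ such a promise $\langle p^x_\alpha : \alpha \in S_{\delta_x} \rangle$, of level $\delta_x$, so that every one of them is used. A stem at $x$ is a countable subset of $S_{\delta_x}$ containing all of its limit points. These stems are ordered by end-extension. Let
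$$
J_x := \bigcup \{ \{y\} \cup J_y : y \in \dom(p^x_\alpha) \text{ for some } \alpha \in S_{\delta_x} \}.
$$
\end{enumerate}
\end{definition}

A promise mentions fewer than $\kappa$ coordinates, so it is assigned to a coordinate of every sufficiently large rank. Also, the codes of any sequence of conditions indexed by a subset of $\theta \cap \cof(\omega)$, where $\theta \ge \kappa$ is regular, form a $(\kappa,\theta)$-array.

For a condition $p$ and a countable set $Z \subseteq I$, let $p + Z$ be obtained from $p$ by replacing each $Z_p(x)$ with $Z_p(x) \cup (Z \cap J_x)$. The \emph{height} of $p$ is the least $i$ such that $\dom(p) \subseteq I_{<i}$. The next definition is by recursion on the height of $p$.

\begin{definition}\label{order}
Let $\p$ be the set of all conditions. Let $q \le p$ if for all $x \in \dom(p)$:
\begin{enumerate}
\item $x \in \dom(q)$, $v_q(x)$ extends $v_p(x)$, and $Z_p(x) \subseteq Z_q(x)$;
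\item if $x \notin I_0$ and $\alpha \in v_q(x) \setminus v_p(x)$, then
$$
\dom(p^x_\alpha) \cap Z_p(x) = \emptyset \quad \text{and} \quad q \le p^x_\alpha + Z_p(x).
$$
\end{enumerate}
\end{definition}

So whoever adds a point $\alpha$ to the stem at $x$ must also extend $p^x_\alpha$. The set $Z_p(x)$ lists coordinates on which no further demands may be made on behalf of $x$, either directly or through the promises occurring in $p^x_\alpha$.

Two consequences of the definition will be used without comment. First, if (1) holds throughout $\dom(p)$ and $v_q(x) = v_p(x)$ for all $x \in \dom(p) \setminus I_0$, then $q \le p$. In particular, $p \subseteq q$ implies $q \le p$, and $p + Z' \le p + Z \le p$ for $Z \subseteq Z'$. Secondly, $q \le p$ if and only if $q \le p \restrict \{x\}$ for all $x \in \dom(p)$. Hence if $p \cup p'$ is a function, then $q \le p \cup p'$ if and only if $q \le p$ and $q \le p'$.

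\begin{lemma}
The relation $\le$ is transitive.
\end{lemma}

\begin{proof}
Suppose that $r \le q \le p$. We use induction on the height of $p$. Clause (1) is clear, so consider $x \in \dom(p) \setminus I_0$ and $\alpha \in v_r(x) \setminus v_p(x)$. Let $u := p^x_\alpha + Z_p(x)$, which has smaller height than $p$. If $\alpha \in v_q(x)$, then $\dom(u) \cap Z_p(x) = \emptyset$ and $r \le q \le u$. If not, then $\dom(u) \cap Z_q(x) = \emptyset$ and $r \le p^x_\alpha + Z_q(x) \le u$. Either way, $\dom(u) \cap Z_p(x) = \emptyset$, and $r \le u$ by the inductive hypothesis.
\end{proof}

Say that $p$ \emph{shields} a set $F \subseteq I$ if $\dom(p) \cap F = \emptyset$ and $F \cap J_x \subseteq Z_p(x)$ for all $x \in \dom(p)$.

\begin{lemma}\label{shield}
Suppose that $p$ shields $F$ and $q \le p$. If $q'$ is a condition such that $q' \restrict (I \setminus F) = q \restrict (I \setminus F)$, then $q' \le p$. In particular, if $q \le p$ and $\dom(p) \subseteq I_{<i}$, then $q \restrict I_{<i} \le p$.
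\end{lemma}

\begin{proof}
Use induction on the height of $p$. The conditions $q$ and $q'$ agree on $\dom(p)$. So it suffices to show that $q' \le u := p^x_\alpha + Z_p(x)$ whenever $x \in \dom(p) \setminus I_0$ and $\alpha \in v_q(x) \setminus v_p(x)$. The set $\dom(u)$ is contained in $J_x$ and disjoint from $Z_p(x)$, so it is disjoint from $F$. For $y \in \dom(u)$ we have $J_y \subseteq J_x$, and hence $F \cap J_y \subseteq Z_p(x) \cap J_y \subseteq Z_u(y)$. Thus $u$ shields $F$, and the inductive hypothesis applies. For the last statement take $F := I \setminus I_{<i}$.
\end{proof}

\begin{lemma}\label{dense}
Let $x \in I \setminus I_0$ and $\beta < \theta_{\delta_x}$. The set of $q$ such that $x \in \dom(q)$ and $v_q(x) \not\subseteq \beta$ is dense open.
\end{lemma}

\begin{proof}
Let $p \in \p$ and $\delta := \delta_x$. We may assume that $x \in \dom(p)$. Since $\vec f^{\,\delta}$ is free, there is $\alpha \in S_\delta$ above $\beta$ and above $v_p(x)$ such that $y \restrict \delta \notin D^\delta_\alpha$ for all $y \in \dom(p) \cup Z_p(x)$. Then $\dom(p^x_\alpha)$ is disjoint from $\dom(p) \cup Z_p(x)$. Form $p \cup (p^x_\alpha + Z_p(x))$ and add $\alpha$ to the stem at $x$. The resulting condition extends $p$.
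\end{proof}

\begin{lemma}\label{cc}
The forcing $\p$ has size $\nu$ and is $\kappa$-c.c.
\end{lemma}

\begin{proof}
The size is clear. Given conditions $p_\alpha$ for $\alpha \in \kappa \cap \cof(\omega)$, apply Lemma \ref{root} to their codes to get $S'$ and $r$. Pick $\alpha \in S'$, and then $\beta \ne \alpha$ in $S'$ such that $\dom(p_\beta^\# \setminus r)$ is disjoint from $\dom(p_\alpha)$. Then $p_\alpha \cup p_\beta$ is a common extension.
\end{proof}

\section{Countable Models and Cardinal Preservation}

Consider a descending sequence of conditions which is generic over a countable model $N$. At a coordinate $x \in N \setminus I_0$ its stems are cofinal in $\alpha := \sup(N \cap \theta_{\delta_x})$. So a lower bound must put $\alpha$ into the stem and extend $p^x_\alpha$. We therefore need $\alpha \in S_{\delta_x}$ for all such $x$ at once, which is what the theorem of Foreman and Magidor \cite{FM} provides. But we also need the conditions $p^x_\alpha$ to be compatible with the sequence and with each other. To achieve this we combine their tree argument with a $\Delta$-system argument on trees, an idea due to Rubin and Shelah \cite{RS}.

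Fix a sufficiently large regular cardinal $\chi$.

\begin{definition}\label{good}
Let $N$ be a countable elementary substructure of $H(\chi)$ containing the template. For $\delta \in N \cap T$ let $\alpha_\delta := \sup(N \cap \theta_\delta)$. We call $N$ \emph{good} if:
\begin{enumerate}
\item $\alpha_\delta \in S_\delta$ for all $\delta \in N \cap T$;
\item $D^\delta_{\alpha_\delta} \cap N = \emptyset$ for all $\delta \in N \cap T$;
\item if $\delta < \delta'$ are in $N \cap T$ and $b \in D^{\delta'}_{\alpha_{\delta'}}$, then $b \restrict \delta \notin D^\delta_{\alpha_\delta}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{models}
Every $z \in H(\chi)$ belongs to a good model $N$. Moreover, given $\delta \in T$ and a large set $B \subseteq S_\delta$, we can arrange that $\delta \in N$ and $\alpha_\delta \in B$.
\end{proposition}

The second statement follows from the first: replace $S_\delta$ by $B$, and add $\delta$ and the original template to $z$. The first statement takes three lemmas.

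Fix $z$ and a well-ordering of $H(\chi)$. For a sequence $t$ of at most $\omega$ ordinals below $\kappa$, let $N(t)$ be the Skolem hull in $H(\chi)$ of $z$, the template, and the entries of $t$. Assign to each finite $t$ a \emph{label} $\ell(t) \in N(t) \cap T$, so that for every infinite $b$ and every $\delta \in N(b) \cap T$, there are infinitely many $n$ with $\ell(b \restrict n) = \delta$. For instance, enumerate each set $N(t) \cap T$ as $\langle \delta^t_k : k < \omega \rangle$, list all pairs of natural numbers infinitely often as $(m_n,k_n)$ with $m_n \le n$, and let $\ell(t) := \delta^{t \restrict m_n}_{k_n}$ for $|t| = n$. Write $\theta(t)$ for $\theta_{\ell(t)}$.

Let $s$ be a finite sequence and $a \subseteq T$ a finite set. An \emph{$(s,a)$-tree} is a nonempty set $U$ of finite sequences extending $s$, closed under initial segments which extend $s$, such that for each $t \in U$ the set $\{ \gamma : t^\frown \gamma \in U \}$ is a nonempty subset of $\theta(t)$, and is unbounded in $\theta(t)$ if $\ell(t) \notin a$. A \emph{bound} is a function $\varphi$ on $U$ with $\varphi(t) < \theta(t)$ for all $t$. A branch $b$ of $U$ \emph{$a$-dominates} $\varphi$ if $b(n) \ge \varphi(b \restrict n)$ whenever $n \ge |s|$ and $\ell(b \restrict n) \notin a$. Clearly every bound is $a$-dominated by some branch.

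\begin{lemma}\label{dichotomy}
Let $U$ be an $(s,a)$-tree and $X \subseteq U$. Either $U \setminus X$ contains an $(s,a)$-tree, or there is a bound $\varphi$ such that every branch which $a$-dominates $\varphi$ passes through $X$.
\end{lemma}

\begin{proof}
Let $X_0 := X$. For $\xi > 0$, let $X_\xi$ consist of $X_{<\xi} := \bigcup_{\eta<\xi} X_\eta$ together with those $t \in U$ for which the set $\{ \gamma : t^\frown \gamma \in U \setminus X_{<\xi} \}$ is empty, or else is bounded in $\theta(t)$ while $\ell(t) \notin a$. Let $X_\infty$ be the union of all $X_\xi$.

If $s \notin X_\infty$, then the nodes of $U$ with no initial segment in $X_\infty$ form an $(s,a)$-tree. Suppose that $s \in X_\infty$. If $t$ first enters $X_\infty$ at a stage $\xi > 0$, let $\varphi(t) < \theta(t)$ be a strict upper bound for the set above, and for other $t$ let $\varphi(t) := 0$. Along a branch which $a$-dominates $\varphi$, the stage of entry decreases until it reaches $0$.
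\end{proof}

A tree $U$ \emph{avoids} a set $Y$ if $N(t) \cap Y = \emptyset$ for all $t \in U$. A \emph{core} of an $(s,a)$-tree $U$ is a countable set $R \subseteq H(\chi)$ such that, for every countable $Y \subseteq H(\chi)$ disjoint from $R$, some $(s,a)$-tree contained in $U$ avoids $Y$. Taking $Y$ to be a singleton shows that every core contains $N(s)$.

\begin{lemma}\label{core}
Let $U$ be an $(s,a)$-tree.
\begin{enumerate}
\item $U$ has a core.
\item Let $R$ be a core of $U$ and $\beta < \theta(s)$. Then there are $\gamma_\xi$, $U_\xi$ and $R_\xi$, for $\xi < \omega_1$, such that $U_\xi \subseteq U$ is an $(s^\frown \gamma_\xi,a)$-tree with core $R_\xi$, the sets $R_\xi \setminus R$ are pairwise disjoint, and $\gamma_\xi \ge \beta$ if $\ell(s) \notin a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise we can recursively choose pairwise disjoint countable sets $Y_\xi$, $\xi < \omega_1$, none of which is avoided by an $(s,a)$-tree contained in $U$. By Lemma \ref{dichotomy} there are bounds $\varphi_\xi$ such that $N(b)$ meets $Y_\xi$ whenever $b$ $a$-dominates $\varphi_\xi$. Each $\theta(t)$ is regular and above $\omega_1$, so the pointwise supremum of these bounds is a bound. If $b$ $a$-dominates it, then the countable set $N(b)$ meets every $Y_\xi$, which is impossible.

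(2) At stage $\xi$ of a recursion, let $Y := \bigcup_{\eta<\xi} (R_\eta \setminus R)$, and choose an $(s,a)$-tree $U' \subseteq U$ which avoids $Y$. Choose $\gamma_\xi$ with $s^\frown \gamma_\xi \in U'$, and with $\gamma_\xi \ge \beta$ if $\ell(s) \notin a$. Let $U_\xi$ be the set of nodes of $U'$ extending $s^\frown \gamma_\xi$, and let $R'$ be a core of $U_\xi$. As $U_\xi$ avoids $Y$, the set $R_\xi := R' \setminus Y$ is also a core of $U_\xi$.
\end{proof}

\begin{lemma}\label{fix}
Let $U$ be an $(s,a)$-tree, $\delta \in (N(s) \cap T) \setminus a$, and $B \subseteq S_\delta$ large. Then there are $\alpha \in B$ and an $(s,a \cup \{\delta\})$-tree $U' \subseteq U$ such that $U'$ avoids $D^\delta_\alpha$, and $\sup(N(b) \cap \theta_\delta) = \alpha$ for every branch $b$ of $U'$.
\end{lemma}

\begin{proof}
Let $a' := a \cup \{\delta\}$, and note that $U$ is also an $(s,a')$-tree. For $\alpha \in B$ fix an increasing sequence $\langle \eta_\alpha(n) : n < \omega \rangle$ cofinal in $\alpha$. Let $X^\alpha$ be the set of $t \in U$ for which one of the following holds:
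\begin{itemize}
\item[(a)] $N(t) \cap \theta_\delta \not\subseteq \alpha$;
\item[(b)] $N(t) \cap D^\delta_\alpha \ne \emptyset$;
\item[(c)] $t = t'^\frown \gamma$, where $t' \in U$, $\ell(t') = \delta$ and $\gamma < \eta_\alpha(|t'|)$.
\end{itemize}
The label $\delta$ occurs infinitely often along each branch. So any $(s,a')$-tree contained in some $U \setminus X^\alpha$ is as required. Assume that there is none. Then Lemma \ref{dichotomy} gives bounds $\varphi_\alpha$, $\alpha \in B$, such that every branch which $a'$-dominates $\varphi_\alpha$ passes through $X^\alpha$.

Let $R_0$ be a core of the $(s,a)$-tree $U$, and let $\chi^*$ be regular and much larger than $\chi$. Consider elementary substructures $M$ of $H(\chi^*)$ containing the template, $H(\chi)$, the maps $t \mapsto N(t)$ and $\ell$, and the objects $s$, $a$, $\delta$, $U$, $R_0$ and $\langle \varphi_\alpha : \alpha \in B \rangle$. Club many ordinals below $\theta_\delta$ have the form $M \cap \theta_\delta$ for such an $M$. Since $B$ is large, we can choose $M$ so that
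$$
\alpha := M \cap \theta_\delta \in B \quad \text{and} \quad D^\delta_\alpha \cap R_0 = \emptyset.
$$

Starting from $s_0 := s$ and $U_0 := U$, we choose triples $(s_n,U_n,R_n) \in M$ such that $U_n \subseteq U$ is an $(s_n,a)$-tree with core $R_n$, and $R_n \cap D^\delta_\alpha = \emptyset$. Given the $n$th triple, let
$$
\beta_n := \begin{cases}
\varphi_\alpha(s_n) & \text{if } \ell(s_n) < \delta, \\
\eta_\alpha(|s_n|) & \text{if } \ell(s_n) = \delta, \\
\sup \{ \varphi_{\alpha'}(s_n) : \alpha' \in B \} & \text{if } \ell(s_n) > \delta.
\end{cases}
$$
In each case $\beta_n \in M \cap \theta(s_n)$. In the first case this is because $\theta(s_n) \in M \cap \theta_\delta = \alpha$, and in the second because $\beta_n < \alpha$. In the third case $\beta_n$ is definable in $M$, and $\theta(s_n)$ is regular and greater than $\theta_\delta$.

Apply Lemma \ref{core}(2) in $M$ to $U_n$, $R_n$ and $\beta_n$. As $\omega_1 \subseteq M$, each of the resulting $\omega_1$ triples is in $M$. Their cores are pairwise disjoint outside $R_n$, and $D^\delta_\alpha$ is a countable set disjoint from $R_n$. So one of these cores is disjoint from $D^\delta_\alpha$, and we take the corresponding triple as $(s_{n+1},U_{n+1},R_{n+1})$.

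By the choice of the $\beta_n$, the branch $\bigcup_n s_n$ $a'$-dominates $\varphi_\alpha$, and no $s_n$ satisfies (c). No $s_n$ satisfies (a), because $N(s_n)$ is a countable member of $M$ and hence a subset of $M$. No $s_n$ satisfies (b), because $N(s_n) \subseteq R_n$. This contradicts the choice of $\varphi_\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{models}]
We build a decreasing sequence of $(s_n,a_n)$-trees $U_n$, with $|s_n| = n$ and $a_n \subseteq N(s_n)$, together with ordinals $\alpha_\delta \in S_\delta$ for $\delta \in a_n$. We maintain that for $\delta \in a_n$, the tree $U_n$ avoids $D^\delta_{\alpha_\delta}$ and all of its branches $b$ satisfy $\sup(N(b) \cap \theta_\delta) = \alpha_\delta$. We also maintain Definition \ref{good}(3) for pairs from $a_n$. Begin with $a_0 := \emptyset$ and the full $(\emptyset,\emptyset)$-tree.

At stage $n$, let $\delta := \ell(s_n)$ and $a_{n+1} := a_n \cup \{\delta\}$. If $\delta \in a_n$, let $U' := U_n$. Suppose that $\delta \notin a_n$. Since $\delta$ is inaccessible, the map
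$$
\alpha \mapsto \langle \{ b \restrict \epsilon : b \in D^\delta_\alpha \} : \epsilon \in a_n \cap \delta \rangle
$$
takes fewer than $\delta$ values on $S_\delta$. So it is constant on some large set $B_0$, and by elementarity we can take $B_0 \in N(s_n)$. The countable sets occurring in the constant value are then subsets of $N(s_n)$. But $N(s_n)$ is disjoint from $D^\epsilon_{\alpha_\epsilon}$ for $\epsilon \in a_n$. Hence any choice of $\alpha_\delta$ in $B_0$ satisfies Definition \ref{good}(3) for the pairs $\epsilon < \delta$ with $\epsilon \in a_n$.

Let $B$ be the set of $\alpha \in B_0$ such that $D^\delta_\alpha$ is disjoint from the countable set
$$
\{ b \restrict \delta : b \in D^\epsilon_{\alpha_\epsilon} \text{ for some } \epsilon \in a_n \text{ above } \delta \}.
$$
Then $B$ is large, and any choice of $\alpha_\delta$ in $B$ takes care of the remaining pairs. Apply Lemma \ref{fix} to get $\alpha_\delta \in B$ and an $(s_n,a_{n+1})$-tree $U' \subseteq U_n$.

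In either case, let $s_{n+1}$ be an immediate successor of $s_n$ in $U'$, and let $U_{n+1}$ be the set of nodes of $U'$ extending $s_{n+1}$. In the end $b := \bigcup_n s_n$ is a branch of every $U_n$, and $N(b) \cap T = \bigcup_n a_n$. So $N(b)$ is good.
\end{proof}

We now return to $\p$. The Silver coordinates will be handled by a fusion argument like the one for side-by-side Sacks forcing \cite{baumgartner}. The sets $Z_p(x)$ were introduced to make this possible.

A \emph{bit} is a pair $(x,k)$, where $x$ is a Silver coordinate and $k < \omega$. It is \emph{free in $p$} if $x \in \dom(p)$ and $k \notin \dom(v_p(x))$. If $E$ is a finite set of bits free in $p$ and $\sigma : E \to 2$, let $p[\sigma]$ be the extension of $p$ obtained by filling in these bits according to $\sigma$. If $q \le p$ and the bits in $E$ are still free in $q$, then $q[\sigma] \le p[\sigma]$. A generic filter $G$ determines a function $\Gamma$ from the set of all bits to $2$. If $p \in G$, then $p[\Gamma \restrict E] \in G$, since it is extended by any $q \le p$ in $G$ whose stems assign values to all bits in $E$.

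\begin{lemma}\label{step}
Let $E$ be a finite set of bits free in $p$, and let $\D \subseteq \p$ be dense open. Then there is $q \le p$ in which these bits are still free, such that $q[\sigma] \in \D$ for all $\sigma : E \to 2$.
\end{lemma}

\begin{proof}
It is enough to treat a single $\sigma$, since we can then go through the finitely many of them in turn. Let $F$ be the set of coordinates occurring in $E$, and let $p' := p + F$. Choose $u \le p'[\sigma]$ in $\D$, and obtain $q$ from $u$ by erasing the values of the bits in $E$. Then $q[\sigma] = u$ and $q \le p' \restrict F$. The condition $p' \restrict (I \setminus F)$ shields $F$ and is extended by $u$. By Lemma \ref{shield} it is also extended by $q$. Hence $q \le p' \le p$.
\end{proof}

\begin{proposition}\label{fusion}
Let $N$ be a good model containing $\p$ and the objects from Definition \ref{coords}, and let $p \in N \cap \p$. Then there is $q \le p$ with the following property. For every dense open $\D \in N$ there are a condition $p' \in N$ with $q \le p'$, and a finite set $E$ of bits free in $p'$, such that $p'[\sigma] \in \D$ for all $\sigma : E \to 2$. In particular, $q$ forces that the generic filter meets $\D \cap N$.
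\end{proposition}

\begin{proof}
List the dense open sets in $N$ as $\langle \D_n : n < \omega \rangle$. Using Lemma \ref{step} in $N$, choose a descending sequence of conditions $p_n \in N$ with $p_0 = p$, and an increasing sequence of finite sets $E_n$ of bits, such that the bits in $E_n$ are free in $p_n$ and in $p_{n+1}$, and $p_{n+1}[\sigma] \in \D_n$ for all $\sigma : E_n \to 2$. By bookkeeping, arrange that each Silver coordinate in $d := \bigcup_n \dom(p_n)$ occurs in infinitely many bits of $\bigcup_n E_n$. Note that $d \subseteq N$. It suffices to find a lower bound for the $p_n$.

Define $q_0$ with domain $d$ as follows. Let $Z_{q_0}(x) := \bigcup_n Z_{p_n}(x)$. For $x \in d \cap I_0$, let $v_{q_0}(x) := \bigcup_n v_{p_n}(x)$. This is a stem, by the bookkeeping in the case of a Silver coordinate. For $x \in d \setminus I_0$, write $\alpha(x)$ for $\alpha_{\delta_x} = \sup(N \cap \theta_{\delta_x})$. By Lemma \ref{dense}, $\bigcup_n v_{p_n}(x)$ is cofinal in $\alpha(x)$. Since $\alpha(x) \in S_{\delta_x}$, the set
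$$
v_{q_0}(x) := \{ \alpha(x) \} \cup \bigcup_n v_{p_n}(x)
$$
is a stem.

Let $u := \bigcup \{ p^x_{\alpha(x)} : x \in d \setminus I_0 \}$. We claim that $u$ is a condition whose domain is disjoint from $N$. If $y \in \dom(p^x_{\alpha(x)})$, then $y \restrict \delta_x \in D^{\delta_x}_{\alpha(x)}$, so $y \notin N$ by Definition \ref{good}(2). Suppose that also $y \in \dom(p^{x'}_{\alpha(x')})$. Then $\delta_x = \delta_{x'}$ by Definition \ref{good}(3), and hence $\alpha(x) = \alpha(x')$. So $h_y$ maps both $p^x_{\alpha(x)}(y)$ and $p^{x'}_{\alpha(x')}(y)$ to $f^{\delta_x}_{\alpha(x)}(y \restrict \delta_x)$, and these two values are equal. This proves the claim.

Let $q := q_0 \cup (u + (N \cap I))$. We prove by induction on the rank $i$ of $x \in d$ that $q \le p_n \restrict \{x\}$ whenever $x \in \dom(p_n)$. Only Definition \ref{order}(2) needs attention, so let $i > 0$ and $\alpha \in v_q(x) \setminus v_{p_n}(x)$. Put $w := p^x_\alpha + Z_{p_n}(x)$.

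If $\alpha = \alpha(x)$, then, as $Z_{p_n}(x) \subseteq N$, the claim gives $\dom(w) \cap Z_{p_n}(x) = \emptyset$, and we have $q \le u + (N \cap I) \le w$. Otherwise $\alpha \in v_{p_m}(x)$ for some $m > n$. Since $p_m \le p_n$, we have $\dom(w) \cap Z_{p_n}(x) = \emptyset$ and $p_m \le w$. By the inductive hypothesis and Lemma \ref{shield}, $q \le p_m \restrict I_{<i} \le w$.
\end{proof}

\begin{proposition}\label{arith}
Every countable set of ordinals in $V^\p$ is covered by a countable set in $V$. The forcing $\p$ preserves $\omega_1$ and all cardinals greater than or equal to $\kappa$, and it forces that $\kappa = \omega_2$, $2^\omega = \mu$, $2^{\omega_1} = \nu$ and $2^{\omega_2} = (2^\kappa)^V$.
\end{proposition}

\begin{proof}
Given $p$ and a name for an $\omega$-sequence of ordinals, choose a good $N$ containing them and the other parameters. The condition $q$ of Proposition \ref{fusion} forces that the range of the sequence is contained in $N$. So covering holds, and $\omega_1$ is preserved. The other cardinals mentioned are preserved by Lemma \ref{cc}.

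The stems at coordinates in $I_0$ can be extended at will. So each $\gamma$-collapsing coordinate adds a surjection from $\omega_1$ onto $\gamma$, and different coordinates in $I_0$ add different functions. Therefore $\kappa = \omega_2$, $2^\omega \ge \mu$ and $2^{\omega_1} \ge \nu$ in the extension. By Lemma \ref{cc}, there are at most $\nu^{<\kappa} = \nu$ nice names for subsets of $\omega_1$, and at most $\nu^\kappa = 2^\kappa$ nice names for subsets of $\kappa$.

Finally, let $\dot \tau$ name a function from $\omega$ to $2$, and apply Proposition \ref{fusion} with $\dot \tau \in N$. For each $k$, the dense open set of conditions deciding $\dot \tau(k)$ gives a finite set $E_k$ of bits and a function $\psi_k : {}^{E_k}2 \to 2$ such that $q$ forces $\dot \tau(k) = \psi_k(\Gamma \restrict E_k)$. In $V$ there are only $\mu^\omega = \mu$ sequences $\langle (E_k,\psi_k) : k < \omega \rangle$. Hence $2^\omega \le \mu$ in the extension.
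\end{proof}

\begin{proposition}\label{kept}
Let $\delta \in T$ and let $G$ be generic for $\p$. The following hold in $V[G]$.
\begin{enumerate}
\item For every promise $\langle p_\alpha : \alpha \in S_\delta \rangle \in V$ of level $\delta$, there is a club $c$ in $\theta_\delta$ of order type $\omega_1$ such that $c \subseteq S_\delta$ and $p_\alpha \in G$ for all $\alpha \in c$.
\item Every set $B \subseteq S_\delta$ which is large in $V$ is stationary in $\theta_\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The promise is assigned to $\kappa$ many coordinates. By density, for one such coordinate $x$ there is $q \in G$ with $q(x) = (\emptyset,\emptyset)$. Let $c$ be the union of the stems at $x$ of conditions in $G$. By Lemma \ref{dense}, $c$ is a club in $\theta_\delta$. Its proper initial segments are countable, and $\theta_\delta$ has uncountable cofinality by Proposition \ref{arith}. So $c$ has order type $\omega_1$. If $\alpha \in c$, then $\alpha \in v_u(x)$ for some $u \le q$ in $G$, and $u \le p_\alpha$ by Definition \ref{order}(2).

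(2) Let $p$ force that $\dot C$ is a club in $\theta_\delta$. Choose a good $N$ containing $p$, $\dot C$, $\delta$ and the other parameters, with $\alpha_\delta \in B$. The condition $q$ of Proposition \ref{fusion} forces that $\dot C \cap N$ is cofinal in $\alpha_\delta$, and hence that $\alpha_\delta \in \dot C$.
\end{proof}

\section{The Consistency Results}

It remains to find a template for which every relevant sequence of conditions gives rise to a promise.

\begin{definition}
Let $\vec f = \langle f_\alpha : \alpha \in S \rangle$ be a $(\kappa,\theta)$-array and $\vec g = \langle g_\alpha : \alpha \in \bar S \rangle$ a $(\delta,\bar\theta)$-array, where $\delta < \kappa$. A function $e : \bar\theta \to \theta$ \emph{embeds} $\vec g$ into $\vec f$ if:
\begin{enumerate}
\item $e$ is increasing and continuous at ordinals of cofinality $\omega$, and $e[\bar S] \subseteq S$;
\item the map $b \mapsto b \restrict \delta$ is injective on $\bigcup_{\alpha \in \bar S} \dom(f_{e(\alpha)})$;
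\item $g_\alpha = \{ (b \restrict \delta, f_{e(\alpha)}(b)) : b \in \dom(f_{e(\alpha)}) \}$ for all $\alpha \in \bar S$.
\end{enumerate}
\end{definition}

The typical example is $e = j \restrict \bar\theta$, where $j$ is an elementary embedding with critical point $\delta$, $j(\delta) = \kappa$ and $j(\vec g) = \vec f$, whose domain is transitive and correct about countable cofinality. In that situation $f_{j(\alpha)} = \{ (j(b),g_\alpha(b)) : b \in \dom(g_\alpha) \}$, since $g_\alpha$ is countable, and $j(b) \restrict \delta = b$.

For Theorem A we need a combination of reflection and diamond at an inaccessible cardinal. Jakob \cite[Section 2]{jakob} forces a principle of this kind by an iteration of length $\kappa^+$, and uses it to get $\FP(\omega_2)$. Since we need $2^\kappa$ to be large, we give a proof. It follows the method of Harrington and Shelah \cite{HS}, with a preparatory iteration which anticipates the later forcing, as in \cite{GK}, by means of lottery sums \cite{hamkins}.

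\begin{proposition}\label{prep}
Assume \textsf{GCH}, let $\kappa$ be Mahlo, and let $\lambda$ be a cardinal with $\cf(\lambda) > \kappa$. There is a forcing $\R * \dot\q$, where $\R$ is $\omega_1$-closed, $\kappa$-c.c.\ and of size $\kappa$, and $\dot\q$ is forced to be $\kappa$-distributive and $\kappa^+$-c.c., which forces the following.
\begin{enumerate}
\item $\kappa$ is inaccessible and $2^\kappa = \lambda$.
\item There are a set $T$ of inaccessible cardinals below $\kappa$ and stationary $(\delta,\delta)$-arrays $\vec g^{\,\delta}$, for $\delta \in T$, such that for every stationary $(\kappa,\kappa)$-array $\vec f$ there is $\delta \in T$ for which the identity embeds $\vec g^{\,\delta}$ into $\vec f$.
\end{enumerate}
\end{proposition}

Let $\R = \R_\kappa$ be the following Easton support iteration, which is nontrivial only at inaccessible $\delta < \kappa$. At such a stage we force with the lottery sum having one summand $\s$ for each pair $(\s,\dot g) \in H(\delta^+)^{V[G_\delta]}$ in which $\s$ is a $\delta$-closed poset and $\dot g$ is an $\s$-name. Thus the generic object chooses a pair $(\s,\dot g)$ and a generic filter $K$ on $\s$. If $\dot g^K$ is a stationary $(\delta,\delta)$-array in $V[G_\delta][K]$, put $\delta$ into $T$ and let $\vec g^{\,\delta} := \dot g^K$.

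The following facts are standard. The forcing $\R$ is $\omega_1$-closed, $\kappa$-c.c.\ and of size $\kappa$. For $\gamma < \kappa$, the part of $\R$ after stage $\gamma$ is closed up to the next inaccessible above $\gamma$. Consequently, if $\delta \le \kappa$ is inaccessible, then every sequence of ordinals of length less than $\delta$ in $V[G]$ lies in $V[G_\gamma]$ for some $\gamma < \delta$, and $\delta$ remains inaccessible. Also each $\vec g^{\,\delta}$ remains a stationary array in $V[G]$.

Call a $(\kappa,\kappa)$-array \emph{captured} if the identity embeds some $\vec g^{\,\delta}$ into it. The empty array is not captured. Being an uncaptured array is absolute between extensions of $V[G]$ with the same sequences of ordinals of length less than $\kappa$.

In $V[G]$ we define posets $\q_\beta$ for $\beta \le \lambda$, and $\q_\beta$-names $\dot f_\beta$ for $\beta < \lambda$. The name $\dot f_\beta$ will be forced to be an uncaptured $(\kappa,\kappa)$-array, with index set $\dot S_\beta$. A condition in $\q_\beta$ is a function $p$ whose domain is a subset of $\beta$ of size less than $\kappa$, such that for all $\gamma \in \dom(p)$, $p(\gamma)$ is a nonempty closed bounded subset of $\kappa$, $p \restrict \gamma \in \q_\gamma$, and $p \restrict \gamma \Vdash p(\gamma) \cap \dot S_\gamma = \emptyset$. The order is coordinatewise end-extension.

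Each $\q_\gamma$ is a regular suborder of the later posets. Two conditions which agree on their common domain are compatible, so $\q_\beta$ is $\kappa^+$-c.c.\ by the $\Delta$-system lemma. A large successor ordinal can always be added to $p(\gamma)$, so coordinate $\gamma$ adds a club disjoint from $\dot S_\gamma$, and different coordinates add different clubs.

Since $\lambda^\kappa = \lambda$ in $V[G]$, we can use bookkeeping to choose nice $\q_\beta$-names $\dot\tau_\beta$ for subsets of $\kappa$, so that every nice $\q_\lambda$-name for a subset of $\kappa$ occurs. Let $\dot f_\beta$ name the array coded by $\dot\tau_\beta$ if this is an uncaptured $(\kappa,\kappa)$-array, and the empty array otherwise. Should $\q_\beta$ fail to be $\kappa$-distributive, let $\dot f_\beta$ name the empty array. We will see that this does not happen.

Back in $V$, call $M \prec H(\chi)$ \emph{suitable} if $\delta := M \cap \kappa$ is an inaccessible cardinal below $\kappa$, $|M| = \delta$, $M^{<\delta} \subseteq M$, and $M$ contains $\R$, $\lambda$ and an $\R$-name for the construction just described. As $\kappa$ is Mahlo, every member of $H(\chi)$ belongs to a suitable model. Given such an $M$, let $j : \bar M \to M$ be the inverse of the transitive collapse. Then $j(\R_\delta) = \R$ and $j$ is the identity on $\R_\delta$. So for every generic $G$ on $\R$, $j$ lifts to
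$$
j : \bar M[G_\delta] \to H(\chi)^{V[G]}.
$$
For $\beta \in M$, let $\bar\q_\beta$, $\bar f_\beta$ and $\bar S_\beta$ be the preimages of $\q_\beta$, $\dot f_\beta$ and $\dot S_\beta$. They depend only on $M$ and $G_\delta$.

A sequence in $V[G_\delta]$ of fewer than $\delta$ ordinals of $\bar M$ has an $\R_\gamma$-name of size less than $\delta$ for some $\gamma < \delta$, and so has a name in $\bar M$. Hence $\bar M[G_\delta]$ is closed under sequences of length less than $\delta$ in $V[G_\delta]$. It follows that in $V[G_\delta]$, $\bar\q_\beta$ is obtained from the names $\bar S_\gamma$, $\gamma \in M \cap \beta$, by the same definition as $\q_\beta$, with $\delta$ in place of $\kappa$.

\begin{lemma}\label{master}
Let $M$ be suitable, let $\beta \le \lambda$ be in $M$, and let $K \in V[G]$ be a $V[G_\delta]$-generic filter on $\bar\q_\beta$. Then $j[K]$ has a lower bound in $\q_\beta$.
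\end{lemma}

\begin{proof}
For $\gamma \in M \cap \beta$, let $q(\gamma) := \{\delta\} \cup \bigcup \{ j(p)(\gamma) : p \in K, \ \gamma \in \dom(j(p)) \}$. By genericity, $q(\gamma) \cap \delta$ is a club in $\delta$. The ordinal $\delta$ has uncountable cofinality in $V[G]$, so it is forced not to be in any $\dot S_\gamma$. It follows by induction on $\gamma \le \beta$ that $q \restrict \gamma$ is a condition below $j(p) \restrict \gamma$ for all $p \in K$.
\end{proof}

\begin{lemma}\label{induction}
The following hold for all $\beta \le \lambda$.
\begin{enumerate}
\item If $M$ is suitable and $\beta \in M$, then $\R_\delta$ forces that $\bar\q_\beta$ has a $\delta$-closed dense subset.
\item $\R$ forces that $\q_\beta$ is $\kappa$-distributive.
\item If $\beta < \lambda$, $M$ is suitable and $\beta \in M$, then $\R_\delta * \bar\q_\beta$ forces that $\bar S_\beta$ is nonstationary in $\delta$.
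\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\beta$.

(1) Work in $V[G_\delta]$. The iteration $\bar\q_\beta$ has length $\bar\beta := j^{-1}(\beta)$. By (3) below $\beta$, for each $\xi < \bar\beta$ there is a $\bar\q_{j(\xi)}$-name $\dot C_\xi$ for a club in $\delta$ disjoint from $\bar S_{j(\xi)}$. Let $D$ be the set of $p \in \bar\q_\beta$ such that $p \restrict \xi \Vdash \max(p(\xi)) \in \dot C_\xi$ for all $\xi \in \dom(p)$.

Given a descending sequence in $D$ of length less than $\delta$, let $q$ be obtained by taking the closure of the union at each coordinate. By induction on $\xi$, $q \restrict \xi$ is in $D$ and is below the restrictions of the given conditions. The point is that $q \restrict \xi$ forces the maxima at coordinate $\xi$ into $\dot C_\xi$, and therefore forces their supremum into $\dot C_\xi$ and out of $\bar S_{j(\xi)}$. So $D$ is $\delta$-closed.

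For density, we show by induction on $\zeta \le \bar\beta$ that every $p$ with $\dom(p) \subseteq \zeta$ has an extension in $D$ with domain contained in $\zeta$. We may assume that $\dom(p)$ is not contained in a smaller ordinal. If $\zeta = \xi + 1$, extend $p \restrict \xi$ to a member of $D$ which forces some particular $\eta > \max(p(\xi))$ into $\dot C_\xi$, and add $\eta$ to $p(\xi)$. If $\zeta$ is a limit, then $\cf(\zeta) < \delta$. Fix an increasing continuous sequence $\langle \zeta_i : i \le \cf(\zeta) \rangle$ ending in $\zeta$, and build a descending sequence of conditions $q_i \le p \restrict \zeta_i$ in $D$ with $\dom(q_i) \subseteq \zeta_i$. At successor steps apply the inductive hypothesis to $q_i \cup p \restrict [\zeta_i,\zeta_{i+1})$, and at limit steps use the lower bound from the previous paragraph. This proves (1).

For (2) and (3) we use the following consequence. Let $G_\delta$ be generic for $\R_\delta$, let $\bar p \in \bar\q_\beta$, and let $\dot g \in \bar M[G_\delta]$ be a $\bar\q_\beta$-name. The poset $\s := \{ p \in D : p \le \bar p \}$, paired with the translation of $\dot g$ into an $\s$-name, takes part in the lottery at stage $\delta$. So $G_\delta$ can be extended to a generic $G$ on $\R$ which chooses this pair. Then $V[G_{\delta+1}] = V[G_\delta][K]$, where $K$ is generic for $\bar\q_\beta$ and contains $\bar p$. By Lemma \ref{master}, $j[K]$ has a lower bound $q \in \q_\beta$.

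(2) Suppose that $r \in \R$ forces that $\dot\D_i$, for $i < \eta$, are dense open subsets of $\q_\beta$ with no common element below $\dot p$, where $\eta < \kappa$. Choose a suitable $M$ containing these objects and $\beta$. Then $r \in \R_\delta$ and $\eta < \delta$. Take $G_\delta$ containing $r$, let $\bar p$ be the interpretation of the collapse of $\dot p$, and obtain $G$, $K$ and $q$ as above. The filter $K$ meets the preimage of each $\dot\D_i^G$. So $q$ is below $\dot p^G$ and belongs to every $\dot\D_i^G$, a contradiction.

(3) Suppose that in some $V[G_\delta]$, a condition $\bar p$ forces that $\bar S_\beta$ is stationary. Obtain $G$, $K$ and $q$ as above, with $\dot g := \bar f_\beta$. By elementarity $\dot g^K$ is a $(\delta,\delta)$-array in $\bar M[G_\delta][K]$, and hence in $V[G_\delta][K]$, where it is stationary. So $\delta \in T$ and $\vec g^{\,\delta} = \dot g^K$. Let $H$ be a $V[G]$-generic filter on $\q_\beta$ containing $q$. Then $j$ lifts to an elementary embedding of $\bar M[G_\delta][K]$ into $H(\chi)^{V[G][H]}$ which maps $\vec g^{\,\delta}$ to $\dot f_\beta^H$. Therefore $j \restrict \delta$, which is the identity, embeds $\vec g^{\,\delta}$ into $\dot f_\beta^H$. But $\dot f_\beta$ was forced to be uncaptured.
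\end{proof}

\begin{proof}[Proof of Proposition \ref{prep}]
Let $\q := \q_\lambda$. It is $\kappa$-distributive by Lemma \ref{induction}. So $\kappa$ and the members of $T$ remain inaccessible, and the arrays $\vec g^{\,\delta}$ remain stationary. Since $\q$ is $\kappa^+$-c.c., has size $\lambda$ and adds $\lambda$ distinct clubs, it forces $2^\kappa = \lambda$. An uncaptured $(\kappa,\kappa)$-array in the extension is coded by a subset of $\kappa$, so it is the interpretation of some $\dot f_\beta$. Coordinate $\beta$ then adds a club disjoint from its index set.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $W$ be the extension given by Proposition \ref{prep}. It has no new $\omega$-sequences of ordinals, so $\mu^\omega = \mu$ in $W$. Counting $\R$-names and using the distributivity of $\q$, we get $\nu^{<\kappa} = \nu \le \lambda = 2^\kappa$ in $W$.

Work in $W$. For $\delta \in T$, apply Lemma \ref{root} to $\vec g^{\,\delta}$ to get a set $S_\delta$ and a function $r_\delta$, and let $f^\delta_\alpha := g^\delta_\alpha \setminus r_\delta$ for $\alpha \in S_\delta$. This defines a template with $\theta_\delta = \delta$. Let $\p$ be the associated forcing. By Proposition \ref{arith}, it produces the desired cardinals and cardinal arithmetic.

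Suppose that $p$ forces that $\dot S$ is a stationary subset of $\kappa \cap \cof(\omega)$. Let $S$ be the set of $\alpha$ for which some $p_\alpha \le p$ forces $\alpha \in \dot S$. Then $S$ is stationary, and $S \subseteq \cof(\omega)$ by the covering statement in Proposition \ref{arith}. So we can fix $\delta \in T$ such that the identity embeds $\vec g^{\,\delta}$ into $\langle p_\alpha^\# : \alpha \in S \rangle$.

For $\alpha \in S_\delta$, write $p_\alpha = r \cup p'_\alpha$, where $r$ is the restriction of $p_\alpha$ to those $y$ with $y \restrict \delta \in \dom(r_\delta)$, and $p'_\alpha$ is the rest. The condition $r$ does not depend on $\alpha$, because restriction to $\delta$ is injective on the coordinates involved and each $h_y$ is injective. The sequence $\langle p'_\alpha : \alpha \in S_\delta \rangle$ is a promise of level $\delta$.

Fix $\alpha_0 \in S_\delta$, and let $G$ be any generic filter on $\p$ containing $p_{\alpha_0}$. Then $r \in G$. By Proposition \ref{kept}(1) there is a closed copy $c \subseteq S_\delta$ of $\omega_1$ such that $p'_\alpha \in G$ for all $\alpha \in c$. Hence $p_\alpha \in G$ for all $\alpha \in c$, and so $c \subseteq \dot S^G$. Thus $p_{\alpha_0}$ is an extension of $p$ which forces that $\dot S$ contains a closed copy of $\omega_1$.
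\end{proof}

For Theorem B we use two results of Laver \cite{laver} about a supercompact cardinal $\kappa$. First, there is a $\kappa$-c.c.\ forcing of size $\kappa$, which can be taken to be $\omega_1$-closed, after which the supercompactness of $\kappa$ is preserved by all $\kappa$-directed closed forcings. Secondly, there is a function $\Lambda : \kappa \to V_\kappa$ such that for every set $z$ and every large enough cardinal $\chi$, some elementary embedding $j : V \to M$ with critical point $\kappa$ satisfies $j(\kappa) > \chi$, $M^\chi \subseteq M$ and $j(\Lambda)(\kappa) = z$.

\begin{proof}[Proof of Theorem B]
Let $W$ be obtained by Laver's forcing followed by $\add(\kappa,\lambda)$. In $W$, $\kappa$ is supercompact, $2^\kappa = \lambda$, $\mu^\omega = \mu$ and $\nu^{<\kappa} = \nu$. Work in $W$ and fix $\Lambda$ as above. Let $T$ be the set of inaccessible $\delta < \kappa$ such that $\Lambda[\delta] \subseteq V_\delta$ and $\Lambda(\delta)$ is a pair $(\theta_\delta,\vec f^{\,\delta})$, where $\vec f^{\,\delta}$ is a free $(\delta,\theta_\delta)$-array. Let $S_\delta$ be the index set of $\vec f^{\,\delta}$. We have the following reflection property.
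\begin{itemize}
\item[$(*)$] If $\vec f$ is a free $(\kappa,\theta)$-array and $B_0,\ldots,B_{n-1}$ are large for $\vec f$, then there are $\delta \in T$ and an embedding $e$ of $\vec f^{\,\delta}$ into $\vec f$ such that each $S_\delta \cap e^{-1}[B_i]$ is large for $\vec f^{\,\delta}$.
\end{itemize}
To see this, take $j : W \to M$ with $M$ sufficiently closed and $j(\Lambda)(\kappa) = (\theta,\vec f)$. Then $\kappa \in j(T)$. In $M$, the map $j \restrict \theta$ embeds $\vec f$ into $j(\vec f)$, and the preimage of $j(B_i)$ under this map is the large set $B_i$. Now $(*)$ follows by elementarity. In particular $T$ is nonempty, so we have a template. Let $\p$ be the associated forcing. By Proposition \ref{arith}, only $\ER_n(\theta)$ remains to be checked, for finite $n$ and regular $\theta \ge \kappa$.

Let $p$ force that $\dot S_0,\ldots,\dot S_{n-1}$ are stationary subsets of $\theta \cap \cof(\omega)$. By extending $p$, we may assume that there are pairwise disjoint sets $X_i \in W$ such that $p$ forces each $\dot S_i \cap X_i$ to be stationary. Indeed, fix in $W$ sequences $\langle \eta_\alpha(k) : k < \omega \rangle$ cofinal in each $\alpha \in \theta \cap \cof(\omega)$, and argue in the extension. By the usual proof of Solovay's splitting theorem for such sets, there is $k$ such that for $\theta$ many $\beta$, the set $X^\beta := \{ \alpha : \eta_\alpha(k) = \beta \}$ has stationary intersection with $S_0$. The sets $X^\beta$ are disjoint, so for each $i$ there is at most one $\beta$ for which $S_i \setminus X^\beta$ is nonstationary. Let $X_0 := X^\beta$ for one of the remaining $\beta$, and repeat the argument in the complement of $X_0$ with the sets $S_i \setminus X_0$, $i > 0$.

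Define conditions $p = q_0 \ge q_1 \ge \cdots \ge q_n$ as follows. Given $q_i$, for stationarily many $\alpha \in X_i \cap \cof(\omega)$ there is $p_\alpha \le q_i$ forcing $\alpha \in \dot S_i$. Lemma \ref{root}, applied to their codes, gives $B_i \subseteq X_i$ and a condition $r_i$ such that $p_\alpha = r_i \cup p'_\alpha$ for all $\alpha \in B_i$, where the codes of the $p'_\alpha$ form a free array. Let $q_{i+1} := p_\alpha$ for some $\alpha \in B_i$. In the end $q_n \le r_i$ for all $i < n$.

Apply $(*)$ to the codes of $\langle p'_\alpha : \alpha \in \bigcup_i B_i \rangle$ and the sets $B_i$, obtaining $\delta$ and $e$. Then $\langle p'_{e(\alpha)} : \alpha \in S_\delta \rangle$ is a promise of level $\delta$. Let $G$ be generic with $q_n \in G$, and let $c$ be given by Proposition \ref{kept}(1) for this promise. Since $e$ is increasing and is continuous at the points of $S_\delta$, the set $e[c]$ is a closed copy of $\omega_1$, and it is contained in $\bigcup_i B_i$. If $\alpha \in e[c] \cap B_i$, then $r_i$ and $p'_\alpha$ are in $G$, so $\alpha \in \dot S_i^G$. Finally, $c \cap e^{-1}[B_i]$ is stationary in $\theta_\delta$ by Proposition \ref{kept}(2), so $e[c] \cap B_i$ is stationary in $\sup(e[c])$. Thus $e[c]$ witnesses $\ER_n(\theta)$ for the given sets.
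\end{proof}

\smallskip

\begin{center}\textsc{Postscript}\end{center}

\smallskip

By the preservation theorem of \cite{HSt}, ordinary reflection at $\omega_2$ is compatible with Martin's axiom and a large continuum. Theorem A cannot be improved in this direction, because $\textsf{MA}_{\omega_2}$ refutes $\FP(\omega_2)$. We include the short argument, which may well be known.

Assume $\textsf{MA}_{\omega_2}$ and fix distinct reals $x_\alpha \in {}^\omega 2$ for $\alpha < \omega_2$. For $\rho \in \omega_2 \cap \cof(\omega_1)$, let $U_\rho$ be the tree of all $t \in {}^{<\omega}2$ such that $\{ \alpha < \rho : t \subseteq x_\alpha \}$ is stationary in $\rho$. For club many $\alpha < \rho$ the real $x_\alpha$ is a branch of $U_\rho$, so $U_\rho$ has infinitely many branches. Consider the $\sigma$-centered poset of pairs $(w,a)$ of finite sets $w \subseteq {}^{<\omega}2$ and $a \subseteq \omega_2$ such that no $x_\alpha$ with $\alpha \in a$ extends a member of $w$, ordered by reverse inclusion. For each $\rho$ it is dense that $w$ meets $U_\rho$. Applying $\textsf{MA}_{\omega_2}$ to the finite support product of $\omega$ copies of this poset, we cover $\omega_2$ by countably many sets, each of which has stationary complement in every such $\rho$. One of these sets meets $\omega_2 \cap \cof(\omega)$ in a stationary set, and it contains no closed copy of $\omega_1$.

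\end{document}
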